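\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cL}{{\cal L}}
\newcommand{\bN}{\mathbf N}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\hd}[1]{\bigskip\centerline{\large\bf #1}\nopagebreak\medskip}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A formula for the Whitehead group of a four-dimensional crystallographic group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the Whitehead group of every four-dimensional crystallographic group from the Whitehead groups of its finite subgroups and two integers read off from its action on $\R^4$. A formula of this shape fails in every higher dimension.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The lower algebraic $K$-theory of crystallographic groups was computed in dimension two by Pearson \cite{P}. L\"uck and Stamm \cite{LSa} treated the groups whose holonomy acts freely away from the origin. In dimension three, Alves and Ontaneda \cite{AO} proved that $Wh(\Gamma)$ is the direct sum of the groups $Wh(G)$, where $G$ runs over the conjugacy classes of maximal virtually infinite cyclic subgroups. Farley and Ortiz \cite{FO} extended this to a splitting formula for all the lower $K$-groups and evaluated it for the 73 split groups. They left open whether there is an analogous formula in dimension four.

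We prove such a formula and evaluate its terms, with no restriction on the group. We write $\Z_i$ for the cyclic group of order $i$, $D_i$ for the dihedral group of order $2i$, and $X^\infty$ for a countably infinite direct sum of copies of $X$. For $B\subset\R^n$, the pointwise stabilizer of $B$ is $\Gamma^B$ and the setwise stabilizer is $\Gamma^{(B)}$.

\st{Main Theorem:} {\it For every 4-crystallographic group $\Gamma$,
$$Wh(\Gamma)\;\cong\;\bigoplus_{F\in F(\Gamma)}Wh(F)\;\oplus\;\Z^{r}\;\oplus\;\bigoplus_{k=1}^{e}(\Z_{2^k})^{\infty}.$$}

Here $F(\Gamma)$ is the finite set of conjugacy classes of maximal finite subgroups. The integer $r$ counts the orbits of planes $\Pi$ such that $\Gamma^\Pi$ has an element of order six and $\Gamma^{(\Pi)}$ preserves the orientation of $\Pi$.

To define $e$, let $2^a$ be the largest order of a 2-subgroup of $\Gamma$ that fixes a line pointwise, so that $0\le a\le4$. Call a line $l$ {\it rhombic} if $\Gamma^l$ is isomorphic to $D_4$ or $S_4$, and $l$ lies in a plane $\Pi$ with $|\Gamma^\Pi|=4$ such that the elements of $\Gamma^{(\Pi)}$ preserving the oriented direction of $l$ act on $\Pi$ as the plane group $cm$. Call $\Gamma$ {\it exceptional} if $a=3$ and every line $l$ with $|\Gamma^l|$ divisible by 8 is rhombic. Then
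$$e=\begin{cases}1&\text{if $\Gamma$ is exceptional,}\\ \max(a-1,0)&\text{otherwise.}\end{cases}$$

\st{Corollary 1:} {\it A 4-crystallographic group has trivial Whitehead group if and only if $r=0$, $a\le1$, and its maximal finite subgroups have trivial Whitehead groups.}

\medskip
The exceptional case occurs. It shows that the formula of \cite{AO} fails in dimension four even as an abstract isomorphism up to finitely generated summands.

\st{Example 1:} Let $\Gamma=(\Z^2\oplus\Z^2)\rtimes D_4$. The action on the first summand is the standard one. On the second, rotations act trivially and reflections exchange the coordinates. Then $Wh(\Gamma)\cong(\Z_2)^\infty$. However, $\Gamma$ has a maximal virtually infinite cyclic subgroup $G\cong D_4\times\Z$, and $Wh(G)$ contains $(\Z_4)^\infty$. In particular $Wh(G)\to Wh(\Gamma)$ is not injective.

\st{Corollary 2:} {\it Let $\Gamma$ be a 3-crystallographic group, and let $2^a$ be the largest order of a finite 2-subgroup. Let $r$ be the number of orbits of six-fold rotation axes that no element of $\Gamma$ reverses. Then
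$$Wh(\Gamma\times\Z)\cong\Z^r\oplus\bigoplus_{k=1}^{a-1}(\Z_{2^k})^\infty .$$}

We do not compute $Wh(\Gamma)$ in general in higher dimensions. The next example shows that the Main Theorem cannot extend to any of them, however $r$ and $e$ are defined.

\st{Example 2:} Let $n\ge5$, let $\pi$ be the product of the Klein bottle group with $\Z^{n-4}$, and let $\Gamma=p6\times\pi$. Every finite subgroup of this $n$-crystallographic group has trivial Whitehead group. Yet $Wh(\Gamma)\cong H_2(\pi;\Z)$ is finitely generated and has torsion.

\medskip
Like \cite{AO} and \cite{FO}, we start from the Farrell--Jones isomorphism. The new difficulty is that groups with non-zero Nil groups can fix planes, and these planes cross. We separate them by a transfer followed by a projection. This gives a splitting formula with one summand for each orbit of oriented lines and one for each orbit of certain plane strips (Theorem 3.1). In dimension three the same formula holds for $K_q$ in every degree $q$.

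Evaluating the summands requires the exact exponents of some Nil groups. That these exponents are finite is a special case of the theorem of Chinburg, Pappas and Taylor \cite{CPT}. Our upper bounds use Milnor squares, as in Weibel \cite{W1}, and induction theory, as in \cite{Ha} and \cite{HL}. Our lower bound uses a congruence modelled on the integral logarithm of Oliver and Taylor (see \cite{O}).

Section 1 collects the known results that we need. Section 2 studies the Nil groups of stabilizers of lines. We prove the splitting formula in Section 3 and evaluate its strip terms in Section 4. Section 5 computes the contribution of the finite subgroups, and Section 6 proves the statements above.

\section{Preliminaries}

Let $\Gamma$ be an $n$-crystallographic group with translation lattice $T$. After an affine conjugation we may assume that the inner product is rational on $T$. An affine subspace is {\it rational} if its direction is spanned by vectors of $T$. Fixed sets of finite subgroups are rational. If $B$ is rational of codimension $c$, then $\Gamma^{(B)}$ acts on $B^\perp$ through a $c$-dimensional {\it point group}, that is, a finite orthogonal group preserving a lattice. The subgroup $\Gamma^B$ acts faithfully. The following facts can be read from the standard lists of point groups (see \cite{FO}).

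\st{(a)} The 2-dimensional point groups are $\Z_i$ and $D_i$, $i=1,2,3,4,6$. Those of order divisible by 4 contain $-1$. The groups $D_4$ and $D_6$ are maximal. A group with a normal subgroup of order 4 is conjugate in $O(2)$ into $D_4$.

\st{(b)} The order of a 3-dimensional point group divides 48. The group has a normal Sylow 3-subgroup or contains $A_4$. If its Sylow 2-subgroup is cyclic of order at least 4, the group is isomorphic to $\Z_4$.

\st{(c)} Call an axis of a 3-dimensional point group {\it special} if its pointwise stabilizer has order divisible by 4. Every group of order divisible by 8 has a special axis. Every group of order divisible by 16 contains $-1$ and $4mm$. Table 1 lists the groups that have a special axis and do not contain $-1$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|}
\hline
group & special axes & pointwise stabilizer\\
\hline\hline
$4,\ mm2,\ 4mm,\ 6mm$ & one & the whole group\\
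\hline
$422,\ \bar42m\ (\cong D_4)$ & one & order 4\\
\hline
$\bar6m2\ (\cong D_6)$ & three, at angles $\pi/3$ & order 4\\
\hline
$432,\ \bar43m\ (\cong S_4)$ & three, perpendicular, one orbit & order 4\\
\hline
\end{tabular}
\caption{Special axes}
\end{table}

\st{Proposition 1.1:} (\cite{Ca}, \cite{P}, \cite{AO}, \cite{FO}) {\it Let $F$ be a finite group. Then $K_q(\Z[F])=0$ for $q\le-2$, and $\tilde K_0(\Z[F])$ is finite. If $F$ is a point group of dimension at most three, then $Wh(F)=0$. If $F$ is a 2-dimensional point group, then $\tilde K_0(\Z[F])=0$, while $K_{-1}(\Z[F])$ is $\Z$ for $F=\Z_6,D_6$ and is zero otherwise.}

\medskip
An {\it oriented group} is a group $G$ with a finite normal subgroup $F_G$ and a chosen generator of $G/F_G\cong\Z$. Let $G^+$ be the monoid of elements of non-negative degree. For a non-negatively graded ring $R$, put $K^+_q(R)=\ker(K_q(R)\to K_q(R_0))$. The Farrell Nil group of $G$ is
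$$N_q(G)=K_q^+(\Z[G^+]).$$
It is one of the two summands of the cokernel of the assembly map for $G$ relative to finite subgroups.

Induction, restriction to subgroups of finite index, and tensor product with a lattice are all defined on projective $\Z[G^+]$-modules. So $N_q$ inherits from $K_q(\Z[-])$ its transfers and the double coset formula. For a finite quotient $Q$ of $G$ it also inherits an action of the Swan ring $G_0(\Z[Q])$. The permutation module $[Q/H]$ acts as transfer to the preimage of $H$ followed by induction.

\st{Proposition 1.2:} {\it Let $G$ be an oriented group.

{\rm(1)} $N_q(G)=0$ for $q<0$ {\rm\cite{FJ2}}, and for $q\le1$ if $|F_G|$ is square-free {\rm\cite{Ha}, \cite{JR}}.

{\rm(2)} If $N_q(G)$ contains a finite group $X$, then it contains $X^\infty$ {\rm\cite[Theorem B]{LPW}}.

{\rm(3)} $N_0(D_4\times\Z)\cong(\Z_2\oplus\Z_4)^\infty$ {\rm\cite{W1}}.}

\medskip
For a primitive vector $v\in T$, let $\cL_v=\R^n/\R v$ be the space of lines parallel to $v$. Let $\Gamma_v$ be the group of elements whose linear part fixes $v$. Displacement in the direction $v$ is a homomorphism $w:\Gamma_v\to\Z$, after scaling. It orients the stabilizer $G_x<\Gamma_v$ of each $x\in\cL_v$. The finite part $F_x$ of $G_x$ is the pointwise stabilizer of the line $x$. The group $G_x$ has finite index in $Q\times\Z$, where $Q$ is an $(n-1)$-dimensional point group.

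We use the equivariant homology of \cite{DL} and non-connective $K$-theory. Let $\mathbf{Wh}$ be the cofibre of the classical assembly map. Its homotopy groups in degrees $1,0,-1$ are $Wh$, $\tilde K_0$ and $K_{-1}$.

\st{Proposition 1.3:} {\it The assembly map $H^\Gamma_q(\R^n;\mathbf K)\to K_q(\Z[\Gamma])$ is split injective. Its cokernel is
$$Nil_q(\Gamma)\cong\bigoplus_v H_q^{\Gamma_v}(\cL_v;\bN),$$
where $v$ runs over the orbits of primitive vectors and $\pi_q\bN(\Gamma_v/G_x)=N_q(G_x)$. In particular $Wh(\Gamma)\cong H_1^\Gamma(\R^n;\mathbf{Wh})\oplus Nil_1(\Gamma)$.}

\st{Proof:} The Farrell--Jones conjecture holds for $\Gamma$ (\cite{FJ1}, \cite{Q}), and split injectivity follows from \cite{Ba}. The join of $\R^n$ with $\coprod_{\pm v}\cL_v$ is a universal space for the virtually cyclic subgroups (see \cite{FO}). So the cokernel is the sum of the groups $H_q^{\Gamma_{\pm v}}(\cL_v;\mathbf{Nil})$ over the orbits of pairs $\pm v$. Here $\Gamma_{\pm v}$ is the stabilizer of the pair, and $\mathbf{Nil}$ is the cofibre of assembly relative to finite subgroups.

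The homomorphism $w$ grades the transport groupoid of every $\Gamma_v$-set. The natural twisted Bass--Heller--Swan decomposition \cite{LSe} therefore splits $\mathbf{Nil}$, on the $\Gamma_v$-orbits of $\cL_v$, into a positive part $\bN$ and a negative part. If $\Gamma_{\pm v}=\Gamma_v$, these parts give the summands for $v$ and $-v$.

Otherwise consider the natural map $H_*^{\Gamma_v}(-;\bN)\to H_*^{\Gamma_{\pm v}}(-;\mathbf{Nil})$. An orbit in $\cL_v$ with stabilizer inside $\Gamma_v$ consists of two $\Gamma_v$-orbits, which supply the two Farrell Nil groups of that stabilizer. On an orbit with stabilizer of dihedral type, the map is the isomorphism between Farrell and Waldhausen Nil groups of \cite{DQR} and \cite{DKR}. The map is thus bijective on all orbits, and hence on $\cL_v$. \eop

\section{Virtually infinite cyclic subgroups in dimension four}

We use the Dennis--Stein symbols $\langle x,y\rangle\in K_2$, defined in a commutative ring when $1-xy$ is a unit \cite[III.5]{W2}. They are antisymmetric and satisfy
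$$\langle x,y\rangle+\langle x,y'\rangle=\langle x,y+y'-xyy'\rangle,\qquad
\langle x,yy'\rangle=\langle xy,y'\rangle+\langle xy',y\rangle .$$
For a variable $t$ and a unit $u=1-ty$, we write $\{t,u\}=\langle t,y\rangle$. This is additive in $u$, and $\{t^k,u\}=k\{t,u\}$ when $u\equiv1\bmod t^k$.

\hd{Subgroups of $D_4\times\Z$}

Let $D_4<GL_2(\Z)$ be generated by $m={\rm diag}(1,-1)$ and the exchange $m'$ of the coordinates. Put $\rho=mm'$ and $z=\rho^2=-1$. Let $G$ be a subgroup of finite index in $D_4\times\langle t\rangle$ that contains $z$. The quotient $\bar G=G/\langle z\rangle$ is abelian. With $\Lambda_G=\Z[G^+]/(1+z)$ we have a cartesian square of surjections
$$\begin{array}{ccc}
\Z[G^+]&\longrightarrow&\Lambda_G\\
\downarrow&&\downarrow\\
\Z[\bar G^+]&\longrightarrow&\F_2[\bar G^+].
\end{array}\eqno(2.1)$$
Its Mayer--Vietoris sequence is exact from $K_2$ downwards \cite{Mi}. We write
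$$\partial:K^+_{q+1}(\F_2[\bar G^+])\longrightarrow N_q(G),\qquad q=0,1,$$
for the boundary map, which is natural in $G$.

Suppose that $|F_G|=4$. Choose $f\in F_G-\langle z\rangle$, and let $g=(\tau,t^d)$ represent the positive generator of $G/F_G$. Then $\F_2[\bar G^+]=\F_2[\epsilon][\bar g]$, where $\epsilon=1+\bar f$ has square zero. The group $K_1^+$ of this ring consists of units, and has the elements $u_k=1+\epsilon\bar g^k$, $k\ge1$, as a basis over $\F_2$. The group $K_2^+$ is killed by 2. Modulo the image of $K_2^+(\Z[\bar G^+])$, it is generated by the symbols $\{\bar g,u_k\}$ \cite[\S1]{W1}.

\st{Lemma 2.1:} {\it Suppose that $|F_G|=4$.

{\rm(1)} $\partial$ maps onto $N_0(G)$. This group is infinite and injects into $N_0(D_4\times\langle t\rangle)$.

{\rm(2)} If $F_G$ is cyclic or $G$ is abelian, then the elements $\partial\{\bar g,u_k\}$ generate $N_1(G)$. In particular $2N_1(G)=0$.

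{\rm(3)} The map $N_1(F_G\langle g^2\rangle)\to N_1(G)$ is zero.}

\st{Proof:} By Proposition 1.2, $K_q^+(\Z[\bar G^+])=0$ for $q\le1$. If $F_G$ is cyclic, then $\Lambda_G$ is a twisted polynomial ring over the regular ring $\Z[i]$. If $G$ is abelian and $F_G$ is not cyclic, then $\Lambda_G$ is a polynomial ring over $\Z[\Z_2]$. In both cases $K^+_q(\Lambda_G)=0$ for $q\le1$, which gives (2). The group $F_G\langle g^2\rangle$ is abelian and $\{\bar g^2,u_{2k}\}=2\{\bar g,u_{2k}\}=0$, so (3) follows.

When $f$ is a reflection, $\Z[f]$ is the pullback of $\Z\times\Z\to\F_2\times\F_2\leftarrow\F_2$, compatibly with conjugation by $g$. These three rings are regular, so $K_0^+(\Lambda_G)=0$. Thus $\partial$ maps onto $N_0(G)$ in all cases.

For $D_4\times\langle t\rangle$ itself, the ring $\Lambda$ in (2.1) is the $\Z[t]$-span of $1,m,m',\rho$ in $M_2(\Z[t])$. All its elements have even trace. Define
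$$\theta:K_1(\Lambda/2)\longrightarrow((\Z/4)[t])^*$$
by lifting an invertible matrix to $\Lambda/4$ and taking its determinant over $(\Z/4)[t]$. Two lifts differ by a factor $1+2Y$, whose determinant is $1+2\,{\rm tr}\,Y=1$. So $\theta$ is well defined. It is trivial on the image of $K_1^+(\Lambda)$, since the units of $\Z[t]$ are constant. The image of $K_1^+(\Z[D_2][t])$ in $K_1(\Lambda/2)=(\Lambda/2)^*$ is trivial, since $\Z[D_2]$ is reduced. Hence $\theta(u)=1$ whenever $\partial u=0$ in $N_0(D_4\times\langle t\rangle)$.

Let $u=\prod_{k\in S}u_k$ with $S$ finite and non-empty, and put $y=(1+f)\sum_{k\in S}g^k$. Then $\theta(u)=1+{\rm tr}\,y+\det y$.

If $f=\pm\rho$, the leading term of $\det y$ is $\pm2t^{2d\max S}$. The trace has smaller degree, so $\theta(u)\ne1$.

If $f$ is a reflection, then $\det y=0$. The trace of $(1+f)\tau^k$ is $\pm2$ when $\tau^k\in F_G$ and is zero otherwise. So $\theta(u)=1$ forces $\tau^k\notin F_G$ for all $k\in S$. For such $k$, the matrix $\tau^k$ anticommutes with $f$, and $(1+f)g^k$ has square zero. Then $u_k$ lifts to a unit of $\Lambda_G$, and $\partial u_k=0$ already in $N_0(G)$.

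This gives the injectivity in (1). It also shows that the elements $\partial u_k$ with $k$ even are independent. \eop

\hd{Upper bounds}

The following relations hold in $G_0(\Z[D_2])$ and $G_0(\Z[D_4])$ respectively:
$$2=\sum_{|H|=2}[D_2/H]-[D_2/1],\eqno(2.2)$$
$$[D_4/\langle z,m\rangle]=[D_4/\langle m\rangle]-[D_4/\langle m'\rangle]+[D_4/\langle z,m'\rangle].\eqno(2.3)$$
To check them it suffices to compare characters. Indeed, the kernel of $G_0(\Z[Q])\to G_0(\Q[Q])$ is generated by the finite simple modules. For these two groups each such module is $L/pL$ for a lattice $L$, and so has class zero.

\st{Lemma 2.2:} {\it Let $Q$ be a 3-dimensional point group and let $G$ have finite index in $Q\times\Z$. Suppose that the Sylow 2-subgroups of $F_G$ have order $2^b$, $b\ge1$. Then $2^{b-1}$ kills $N_1(G)$ and $\tilde K_0(\Z[F_G])$.}

\st{Proof:} We use induction on $b$. The case $b=1$ follows from (b) and Proposition 1.2.

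By Solomon's theorem, the trivial character of $Q$ is an integral combination of permutation characters induced from hyperelementary subgroups. The kernel of $G_0(\Z[Q])\to G_0(\Q[Q])$ is nilpotent \cite{S}. So $N_1(G)$ is generated by induction from the preimages of the hyperelementary subgroups. By (b) we may therefore assume that $Q$ has a normal Sylow 3-subgroup $C$.

The group $G$ acts on the 2-group $F_G/(F_G\cap C)$ through a 2-group. If $F_G/(F_G\cap C)$ is cyclic and $b\ge2$, then $F_G\cong\Z_4$. In that case $G$ embeds in $D_4\times\Z$, and Lemma 2.1(2) applies.

Otherwise $F_G$ has a $G$-invariant quotient $D_2$, on which $G$ acts through a group of order at most two. So there is either a surjection $G\to D_2$ mapping $F_G$ onto $D_2$, or a surjection $G\to D_4$ mapping $F_G$ onto $\langle z,m\rangle$. In the first case use (2.2). In the second, use (2.2) for $D_4/\langle z\rangle$ and substitute (2.3). In both cases 2 is an integral combination of classes $[G/H]$ in which $[F_G:F_H]$ is even. Hence $2N_1(G)$ lies in the sum of the images of such groups $N_1(H)$, and $2^{b-2}$ kills these.

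The same argument applies to the functor $\tilde K_0(\Z[-])$ on the subgroups of $F_G$. Only (2.2) is needed, and the initial cases vanish by Proposition 1.1. \eop

\st{Lemma 2.3:} {\it For every subgroup $H<D_4$ of order four, the image of $N_1(H\times\Z)$ in $N_1(D_4\times\Z)$ contains $2N_1(D_4\times\Z)$.}

\st{Proof:} By (2.2), the sum of the three images contains $2N_1(D_4\times\Z)$. We show that the three images coincide.

In $\F_2[D_4/\langle z\rangle]$ put $\alpha=1+\bar m$ and $\beta=1+\bar m'$, so that $1+\bar\rho=\alpha+\beta+\alpha\beta$. For $y$ in the augmentation ideal $J$, put $[y]_k=\partial\{t,1+yt^k\}$. These elements are killed by 2. By Lemma 2.1(2), the three images are generated by the $[\alpha]_k$, the $[\beta]_k$ and the $[1+\bar\rho]_k$ respectively.

The element $\rho+m\in\Lambda$ has square zero and reduces to $\beta+\alpha\beta$. So $(1+\beta t^k)(1+\alpha\beta t^k)$ lifts to a unit of $\Lambda$, and its symbol with $t$ lifts too. Hence $[\beta]_k=[\alpha\beta]_k$. In the same way $[\alpha]_k=[\alpha\beta]_k$. The identity
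$$1+(1+\bar\rho)t^k=(1+\alpha t^k)(1+\beta t^k)(1+\alpha\beta t^k)(1+\alpha\beta t^{2k})$$
now gives $[1+\bar\rho]_k=[\alpha\beta]_k+[\alpha\beta]_{2k}$. It remains to show that $[\alpha\beta]_k=0$ for odd $k$.

Put $s=t^k$. Since $J^3=0$, the symbol $\langle ys,y'\rangle$ is biadditive in $y,y'\in J$. Therefore
$$\langle s,\alpha\beta\rangle=\langle\alpha s,\beta\rangle+\langle\beta s,\alpha\rangle
=\langle(\alpha+\beta)s,\alpha+\beta\rangle-\langle\alpha s,\alpha\rangle-\langle\beta s,\beta\rangle .$$
Each term on the right is the reduction of a symbol $\langle(h+h')s,h-h'\rangle$ over $\Z[D_2][t]$, with $h,h'\in D_2$. Thus $k[\alpha\beta]_k=\partial\langle s,\alpha\beta\rangle=0$. \eop

\hd{A lower bound}

\st{Lemma 2.4:} {\it Let $G$ be an oriented group. If a Sylow 2-subgroup $P$ of $F_G$ has order $2^b$, $b\ge2$, then $2^{b-2}N_1(G)\ne0$.}

\st{Proof:} Put $k=2b+1$ and $M=2^k+1$. Write $TR_q(R)$ for the group $TR_q^{k+1}(R;2)$ of \cite{HM1} with 2-adic coefficients. It does not change when $\Z[P]$ or $\Z$ is replaced by its 2-adic completion. Let $V$ be the Verschiebung, $d$ Connes' operator, and $[h]$ the Teichm\"uller class. We need three facts.

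\st{(i)} There is a natural map $c:K_2(R[t]/(t^M),(t))\to TR_1(R)$, which is onto for $R=\Z$. This comes from \cite{Mc} and the cofibration sequence of \cite[Proposition 4.2.3]{HM2}; see also \cite[\S\S1--2]{AGH}. Since $M$ is odd, the map $V_M$ in that sequence has zero component in the 2-typical factor indexed by 1. Since $2^k<M<2^{k+1}$, that factor is $TR_1(R)$ in the degree concerned.

\st{(ii)} $TR_1(\Z)=\bigoplus_{j=1}^k\Z/2^j\cdot dV^j(1)$ \cite[Theorem 18]{He}.

\st{(iii)} $TR_1(\Z[P])$ is generated by the classes $dV^j[h]$, $h\in P$, and by elements killed by $2^b$. Indeed, consider the fundamental cofibration sequence \cite{HM1} and the homotopy orbit spectral sequence. They show that the kernel of $TR^{j+1}_1\to TR^j_1$ is generated by $dV^jHH_0$ and $V^jHH_1$. The group $HH_1(\Z[P])$ is the sum of the first homology groups of the centralizers, so it is generated by the classes $h\,d\log h'$ with $hh'=h'h$. These lift to the classes $[h]\,d\log[h']$, which the order of $h'$ kills.

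\medskip
For $j=k-1,k$, let $\gamma_j:TR_1(\Z)\to\Z/2^b$ be the coefficient of $dV^j(1)$. Since $j\ge2b$, it vanishes on elements killed by $2^b$.

A $\Z[P]$-lattice $L$ gives a map $L_*$ from the $K$-theory and $TR$ of $R[P]$ to those of $R$, by the representation followed by Morita equivalence. These maps commute with $c$, $V$ and $d$. Consider
$$\phi=\Z[P],\qquad\psi=\Z[P]+\sum_{|C|=2}\bigl(2\Z[P/C]-\Z[P]\bigr),$$
where $C$ runs over the subgroups of order two. Their characters satisfy $\psi(h)=\phi(h^2)$.

\st{Claim:} $2\gamma_k(\phi_*\xi)=\gamma_{k-1}(\psi_*\xi)$ for all $\xi\in TR_1(\Z[P])$.

\medskip
By (iii) we may take $\xi=dV^j[h]$. If $h=1$, both sides are multiples of $2^b$. Suppose that $h$ has order $2^i>1$. The Witt vector $L_*[h]\in TR_0(\Z)$ has as ghost components the traces of $h,h^2,h^4,\dots$ on $L$. Hence $\phi_*[h]=2^{b-i}V^i(1)$ and $\psi_*[h]=2^{b-i+1}V^{i-1}(1)$, and the claim follows.

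\medskip
We next choose a symbol. The group $K_2(\Z[t]/(t^M),(t))$ is generated by the elements $e_j=\{t,1-t^j\}$, and $je_j=0$ \cite{RG}. So $c(e_j)=0$ for odd $j$. The series $(1-t^j)^2/(1-t^{2j})$ is congruent to 1 modulo $2t$, and its symbol with $t$ is $2e_j-e_{2j}$. By (i), there is therefore a polynomial $u\in1+2t\Z[t]$ with $c\{t,u\}=dV^k(1)$.

Write $G=F_G\rtimes\langle g\rangle$, and let $t$ be a positive power of $g$ that is central. Let $O'$ and $O$ be the 2-adic completions of $\Z[g]$ and $\Z[t]$. The polynomial $u$ is a unit of $O$. The maps from $K_2(O)$ to $K_2(O[1/2])$ and to $K_2(O[1/t])$ are injective. This follows from the localization sequences, because $K_2(\F_2[t])=0$ and $O\to O/t$ has a section. By the projection formula, the transfer of $\{g,u\}\in K_2(O')$ is thus
$$\eta=\{t,u\}+\{\pm1,u\}\in K_2(O,(t)).$$
The second term is killed by 2, so $\gamma_k(c\eta)=1$ and $\gamma_{k-1}(c\eta)=0$.

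For $R=\Z[G^+]$, with 2-adic completion $\hat R$, there is an exact sequence \cite[V.7]{W2}
$$K_2(\hat R)\oplus K_2(R[1/2])\longrightarrow K_2(\hat R[1/2])\stackrel{\delta}{\longrightarrow}K_1(R).$$
The trivial representation of $F_G$ makes $O'[1/2]$ a factor of $\hat R[1/2]$. So we obtain $y=\delta\{g,u\}\in N_1(G)$. The sequence commutes with restriction of scalars. Hence the transfer of $y$ to $K_1(\Z[P][t])$ is $\delta\eta$, with $\eta$ placed in the factor of the trivial representation of $P$.

Suppose that $\mu y=0$ for an integer $\mu$. Use the sequence for $\Z[P][t]$ relative to $(t)$. The ring $\Z[1/2][P]$ is regular, so there is $\xi\in K_2(O[P],(t))$ whose image is $\mu\eta$ in the trivial factor of $O[1/2][P]$ and zero in the complementary factor. Then $\phi_*\xi=\mu\eta$, and $\psi_*\xi$ is a multiple of $\eta$. The claim gives $2\mu\equiv0\bmod2^b$. So $2^{b-2}y\ne0$. \eop

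Lemmas 2.2 and 2.4, together with Proposition 1.2(2), give the following.

\st{Proposition 2.5:} {\it Let $G$ be as in Lemma 2.2, with $b\ge2$. Then $2^{b-1}N_1(G)=0$, and $2^{b-2}N_1(G)$ is infinite.}

\section{A splitting formula for the Nil part}

In this section either $n=4$ and $q\le1$, or $n=3$ and $q$ is arbitrary. Call a finite group {\it small} if its order divides 6, when $n=4$, or if it is trivial, when $n=3$. Then $N_q(G)=0$ whenever $F_G$ is small. A plane $\Pi$ is {\it special} if $\Gamma^\Pi$ is not small.

Fix a primitive vector $v$. A special plane $\Pi$ parallel to $v$ determines a line $A\subset\cL_v$, which we call an {\it axis}. A point $x\in A$ is a {\it wall} of $A$ if the reflection in the hyperplane $x+\Pi^\perp$ belongs to $\Gamma$. Cut $A$ at its walls. We call the closed pieces {\it strips}, after their preimages in $\Pi$. A strip is a compact interval or the whole axis.

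Let $\Gamma_I<\Gamma_v$ be the stabilizer of a strip $I$, and put $N_q(I)=H_q^{\Gamma_I}(I;\bN)$. For $x\in\cL_v$, let $\bar N_q(x)$ be the cokernel of
$$\iota_x:\bigoplus_I N_q(G_x\cap\Gamma_I)\longrightarrow N_q(G_x),$$
where $I$ runs over the $G_x$-orbits of strips containing $x$.

\st{Theorem 3.1:} {\it Let $\Gamma$ be an $n$-crystallographic group. If $n=4$ and $q\le1$, or if $n=3$ and $q$ is any integer, then
$$Nil_q(\Gamma)\cong\bigoplus_{(v,x)}\bar N_q(x)\;\oplus\;\bigoplus_{(v,I)}N_q(I),$$
where both sums run over $\Gamma$-orbits.}

\medskip
For $n=3$ and $q\le1$ the strip terms vanish, and we recover the Nil part of the formulas in \cite{AO} and \cite{FO}. The proof rests on a local statement.

\st{Lemma 3.2:} {\it The map $\iota_x$ is split injective.}

\st{Proof:} Take $x$ as the origin of $\cL_v$, so that $F_x$ is a point group. Write $G_I=G_x\cap\Gamma_I$. Let $I$ be a strip through $x$, let $A$ be its axis, and let $D$ be the stabilizer of $A$ in $G_x$.

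The group $F_x$ contains the map $z_A$ that is $1$ on $A$ and $-1$ on $A^\perp$; for $n=4$ this is (a). So $x$ is a wall of $A$ exactly when $-1\in F_x$. In that case $D=G_I\times\langle-z_A\rangle$, and otherwise $D=G_I$. Define $\pi_I:N_q(G_x)\to N_q(G_I)$ as the transfer to $D$ followed by the projection $D\to G_I$.

Let $I'$ be any strip through $x$. By the double coset formula, the composite of $\pi_I$ with induction from $G_{I'}$ is a sum over the $D$-orbits of strips $J\in G_xI'$. The term for $J$ factors through $N_q(U)$, where $U$ is the image of $D\cap G_J$ in $G_I$. The strips through $x$ that lie in $A$ form a single $D$-orbit, whose term is the identity. Suppose now that $J$ lies in an axis $B\ne A$.

\st{First case:} $-1\in F_x$. Then $G_J$ fixes $B$ pointwise. The group $F_U$ acts faithfully on $A^\perp$, which has dimension $n-2$, and it fixes the non-zero projection of $B$. So $F_U$ is small and the term vanishes.

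\st{Second case:} $-1\notin F_x$, and no two axes through $x$ are perpendicular. Then $F_U$ preserves $A$ and $B$, so it acts by $\pm1$ on the plane they span. It does not contain $-1$. So it is trivial if $n=3$, and has order at most two if $n=4$. Again the term vanishes.

\medskip
In these two cases the maps $\pi_I$ form a left inverse of $\iota_x$.

\st{Third case:} $-1\notin F_x$, and two axes $A,B$ are perpendicular. If $n=3$ then $z_Az_B=-1$, which is excluded. So $n=4$, and $F_x\cong S_4$ by Table 1. There is one orbit of strips through $x$. Since $S_4$ is a complete group, $G_x=S_4\times\Z$ and $D=D_4\times\Z$.

Let $E$ be the normal subgroup of order four in $S_4$. The double coset formula gives $\pi_I\iota_x=1+\kappa$. Here $\kappa$ is the transfer to $E\times\Z$, followed by a conjugation and by induction to $D$. Induction from $E\times\Z$ to $D$ followed by transfer is $1+\sigma$, where $\sigma$ is conjugation by an element of $D_4$. This conjugation acts trivially on the ring $\F_2[\bar G^+]$ in (2.1) for $G=E\times\Z$. By Lemma 2.1, $1+\sigma=2=0$ on $N_q(E\times\Z)$. So $\kappa^2=0$, and $\pi_I\iota_x$ is invertible. \eop

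\st{Proof of Theorem 3.1:} Let $S\subset\cL_v$ be the set of $x$ such that $F_x$ is not small. It is a graph, the union of the axes and a discrete set. The equivariant Atiyah--Hirzebruch spectral sequences of $S$ and $\cL_v$ agree in every row if $n=3$, and in the rows up to 1 if $n=4$. So $H_q^{\Gamma_v}(\cL_v;\bN)=H_q^{\Gamma_v}(S;\bN)$ in our range.

The graph $S$ is obtained by attaching the disjoint union of the strips to the set of vertices. Hence there is an exact sequence
$$\cdots\to\bigoplus_{x\in I}N_q(G_x\cap\Gamma_I)\to\bigoplus_xN_q(G_x)\oplus\bigoplus_IN_q(I)\to H_q^{\Gamma_v}(S;\bN)\to\cdots$$
Here $x$ denotes a vertex, and the sums run over $\Gamma_v$-orbits. The first component of the left map is $\bigoplus\iota_x$, which is split injective in degrees $q$ and $q-1$. Therefore
$$H_q^{\Gamma_v}(S;\bN)\cong\bigoplus_x\bar N_q(x)\oplus\bigoplus_IN_q(I).$$
If $x$ is not a vertex of $S$, then $\bar N_q(x)=0$. Now apply Proposition 1.3. \eop

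\section{Strips in dimension four}

From now on $n=4$. Let $I$ be a strip with special plane $\Pi$. Put $F=\Gamma^\Pi$, and let $W=\Gamma_I/F$ be the induced group of isometries of $\Pi$. Each element of $W$ is a translation, or a reflection or glide reflection with axis parallel to $v$.

Let $\nu$ be the action of $\Gamma_I$ on $\Pi^\perp$. A non-trivial element that fixes $x\in I$, acts trivially on $\Pi^\perp$ and lies in the kernel of $w$ is the reflection in $x+\Pi^\perp$. Such a reflection does not preserve $I$. Hence
$$(\nu,w)\ \text{is injective on the stabilizer in $\Gamma_I$ of each point of $I$.}\eqno(4.1)$$
If $F\ne D_6$, then by (a) we may regard $(\nu,w)$ as a map to $D_4\times\Z$.

\st{Lemma 4.1:} {\it Suppose that $F\ne D_6$. Let $\Delta<\Gamma_I$ have finite index, with $|\Delta\cap F|=4$. Let $G$ be the kernel of its action on $I$, and put $X=H_1^\Delta(I;\bN)$.

{\rm(1)} If $I$ is compact, then $X=N_1(\Delta)$.

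{\rm(2)} If $I/\Delta$ is a circle, then $X$ is infinite and $2X=0$.

{\rm(3)} Otherwise the action is dihedral, $\Delta=G_1*_GG_2$, and $X$ is the pushout of $N_1(G_1)\leftarrow N_1(G)\to N_1(G_2)$.

\noindent In particular $2X=0$ if $W$ is torsion-free.}

\st{Proof:} In case (1), $I$ contracts equivariantly to its midpoint. In case (3), the map $N_0(G)\to N_0(G_1)$ is injective by (4.1) and Lemma 2.1(1). The assertion then follows from the Mayer--Vietoris sequence.

In case (2), write $\Delta=G\rtimes\langle s\rangle$. Then $X$ is $\pi_1$ of the mapping torus of $s$ on the spectrum $K^+(\Z[G^+])$. So we have an exact sequence $N_1(G)\to X\to N_0(G)$.

In degrees at most one, this spectrum agrees with the homotopy pullback given by the other three corners of (2.1). The element $s$ acts on that square, and it acts as the identity on $\F_2[\bar G^+]$ by (4.1). Passing to mapping tori gives a homomorphism $K_1^+(\F_2[\bar G^+])\to X$ whose composite with $X\to N_0(G)$ is $\pm\partial$. By Lemma 2.1(1), $X$ maps onto the infinite group $N_0(G)$. Moreover $X$ is generated by the images of $K_1^+(\F_2[\bar G^+])$ and $N_1(G)$, and both of these are killed by 2.

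If $W$ is torsion-free, every point stabilizer in $\Delta$ has finite part of order four. So the last assertion follows from Lemma 2.2. \eop

\st{Proposition 4.2:} {\it Suppose that $|F|=4$.

{\rm(1)} If $W$ is torsion-free or $W=cm$, then $2N_1(I)=0$.

{\rm(2)} Otherwise $4N_1(I)=0$, and $N_1(D_4\times\Z)$ is a direct summand of $N_1(I)$.}

\st{Proof:} The torsion-free case is in Lemma 4.1. So let $W$ contain the reflection in a line $x\in I$, and let $G_1$ be the stabilizer of $x$ in $\Gamma_I$. Its finite part has order eight. By (4.1), $(\nu,w)$ identifies $G_1$ with $D_4\times w(G)$, where $G$ is the kernel of the action of $\Gamma_I$ on $I$.

If $I$ is compact, then $\Gamma_I=G_1$ and (2) holds. Otherwise $\Gamma_I=G_1*_GG_2$, and $4N_1(I)=0$ by Lemmas 4.1 and 2.2. There are two cases.

\st{First case:} $G_2$ also induces a reflection of $\Pi$, so that $W=pm$. Then $(\nu,w)$ identifies both $G_1$ and $G_2$ with $D_4\times w(G)$, compatibly on $G$. So the pushout retracts onto $N_1(G_1)$.

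\st{Second case:} $G_2=F\langle g\rangle$, where $g$ induces a glide reflection, so that $W=cm$. Then $G=F\langle g^2\rangle$, and $N_1(G)\to N_1(G_2)$ is zero by Lemma 2.1(3). Hence
$$N_1(I)\cong N_1(G_2)\oplus{\rm coker}\bigl(N_1(G)\to N_1(G_1)\bigr).$$
Since $\nu(g^2)=\pm1\in\nu(F)$, the inclusion $G<G_1$ is identified with $\nu(F)\times\Z<D_4\times\Z$. Both summands are killed by 2, by Lemmas 2.2 and 2.3. \eop

\st{Proposition 4.3:} {\it If $F=D_6$ then $2N_1(I)=0$, and if $F=D_4$ then $4N_1(I)=0$. In both cases, if $I/\Gamma_I$ is a circle, then $N_1(I)\cong N_1(F\times\Z)\oplus N_0(F\times\Z)$.}

\st{Proof:} By (a), $\nu$ is a retraction onto $F$. So $\Gamma_I=F\times W$, and $W$ is torsion-free by (4.1). If $I/\Gamma_I$ is a circle, the monodromy is trivial, which gives the last assertion.

For $H<F$, the group $H_1^{H\times W}(I;\bN)$ is the $W$-homology of $I$ formed with the coefficient ring $\Z[H]$. These groups therefore form a Frobenius module over the Swan ring. Apply (2.2) to the quotient $D_2$ of $F$. It shows that $2N_1(I)$ lies in the sum of the images of these groups, for subgroups $H$ of index two or four. They vanish when $H$ is small. When $H<D_4$ has order four, they are killed by 2, by Lemma 4.1. \eop

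\st{Remark 4.4:} Every special plane $\Pi$ gives a strip for which $I/\Gamma_I$ is a circle. Choose $v$ parallel to $\Pi$, avoiding the finitely many directions of the reflections and glide reflections that $\Gamma^{(\Pi)}$ induces on $\Pi$.

\section{Calculation of $H_1^\Gamma(\R^4;\mathbf{Wh})$}

Triangulate $\R^4$ equivariantly, so that stabilizers of cells fix them pointwise. By Proposition 1.1, the terms of total degree one in the Atiyah--Hirzebruch spectral sequence are
$$E^2_{0,1}=H_0^\Gamma(\R^4;Wh),\quad E^2_{1,0}=H_1^\Gamma(\R^4;\tilde K_0),\quad E^2_{2,-1}=H_2^\Gamma(\R^4;K_{-1}).$$
The stabilizer of a $j$-cell is a point group of dimension $4-j$. So $E^2_{2,0}=E^2_{3,-1}=0$, and the first two terms survive to $E^\infty$. The only differential that affects the third has the finite target $E^2_{0,0}$.

\hd{The term $E^2_{0,1}$}

The Whitehead group vanishes on every finite subgroup that fixes a line. The remaining vertex stabilizers have a single fixed point. They are maximal finite subgroups, and their conjugacy classes correspond to the orbits of these points. Hence
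$$E^2_{0,1}=\bigoplus_{F\in F(\Gamma)}Wh(F).$$

\hd{The term $E^2_{2,-1}$}

\st{Lemma 5.1:} {\it $E^2_{2,-1}$ and $E^\infty_{2,-1}$ are free abelian of rank $r$.}

\st{Proof:} There are no non-zero 3-chains, so $E^2_{2,-1}$ is the group of 2-cycles. The 2-chains have coefficients $\Z$ and are supported on the planes $\Pi$ with $\Gamma^\Pi=\Z_6$ or $D_6$. No edge lies in two of these planes, because a 3-dimensional point group has at most one six-fold rotation axis. So we may treat each orbit of planes separately.

The group $K_{-1}(\Z[\Z_6])$ is a natural quotient of $K_0(\Q_2[\Z_6])\oplus K_0(\Q_3[\Z_6])$ \cite{Ca}. Neither field contains a primitive cube root of unity, so inversion in $\Z_6$ acts trivially on it. Induction to $D_6$ followed by transfer is then multiplication by 2. So $K_{-1}(\Z[\Z_6])\to K_{-1}(\Z[D_6])$ is injective.

The group $\Gamma^{(\Pi)}$ acts on $\Pi^\perp$ through $D_6$. It therefore acts trivially on $K_{-1}(\Z[\Gamma^\Pi])$, and this group injects into the coefficient group of each edge of $\Pi$. The cycles supported on the orbit of $\Pi$ thus form the group $H_2(\Pi/\Gamma^{(\Pi)};\Z)$. This is $\Z$ if $\Gamma^{(\Pi)}$ preserves the orientation of $\Pi$, and is zero otherwise. Finally, $E^\infty_{2,-1}$ has finite index in $E^2_{2,-1}$. \eop

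\hd{The term $E^2_{1,0}$}

Call a line $l$ {\it isolated} if it is the whole fixed set of $\Gamma^l$. There are finitely many orbits of isolated lines. For such a line put $B(l)=H_1^{\Gamma^{(l)}}(l;\tilde K_0)$. A cycle on $l$ is determined by its value on one edge, so $B(l)$ is a subgroup of $\tilde K_0(\Z[\Gamma^l])$.

\st{Lemma 5.2:} {\it $E^2_{1,0}=\bigoplus_lB(l)$, where $l$ runs over the orbits of isolated lines.}

\st{Proof:} By Proposition 1.1 there are no non-zero 2-chains, and the 1-chains are supported on isolated lines. We must show that the part of a cycle lying on an isolated line $l$ is a cycle for $\Gamma^{(l)}$.

Let $p\in l$ be a vertex. Put $P=\Gamma^p$ and $D=P\cap\Gamma^{(l)}$, and let $\bar D$ be the image of $D$ in $O(l^\perp)$. The cycle assigns a class $c_\sigma\in\tilde K_0(\Z[P^\sigma])$ to each edge $\sigma$ leaving $p$. The sum of the induced classes over the $P$-orbits of edges is zero in $\tilde K_0(\Z[P])$. Transfer this relation to $D$ and project it to $\bar D$.

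By the double coset formula we get one term for each $D$-orbit of edges. If $\sigma\not\subset l$, its term comes from the image of $D\cap P^\sigma$ in $\bar D$. That image fixes the projection of $\sigma$ to $l^\perp$. So it is a 2-dimensional point group, and the term is zero. What remains says that the boundary at $p$ of the chain on $l$ vanishes in $\tilde K_0(\Z[\bar D])$.

If $D\to\bar D$ is injective, this is what we want. Otherwise $D$ contains the reflection in $p+l^\perp$. Then the two edges of $l$ at $p$ form one orbit, and $\Gamma^l\to\bar D$ is an isomorphism. So $c_\sigma$ itself is zero on these edges. \eop

\st{Proposition 5.3:} {\it
$$H_1^\Gamma(\R^4;\mathbf{Wh})\cong\bigoplus_{F\in F(\Gamma)}Wh(F)\oplus\Z^r\oplus\bigoplus_lB(l).$$}

\st{Proof:} Only the extension problems remain. The top quotient $\Z^r$ is free, so it suffices to lift each $B(l)$.

If $\Gamma^{(l)}$ contains the reflection in a hyperplane perpendicular to $l$, then $\Gamma^l$ is a retract of a vertex group of $\Gamma^{(l)}$ that reverses $l$. In that case $B(l)=0$. Otherwise every finite subgroup of $\Gamma^{(l)}$ acts faithfully on $l^\perp$, and so has trivial Whitehead group. Then $H_1^{\Gamma^{(l)}}(l;\mathbf{Wh})=B(l)$, and the inclusion $l\subset\R^4$ provides the lift. \eop

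\section{Proof of the results}

\st{Proof of the Main Theorem:} We first determine $Nil_1(\Gamma)$. If $a\le1$, it vanishes by Propositions 1.2 and 1.3. So assume that $a\ge2$.

\st{Claim 1:} {\it Let $x\in\cL_v$ have $F_x=422$, $\bar42m$, $432$ or $\bar43m$, and let $I$ be a strip through $x$. Then the group $W$ of Section 4 has torsion, and $W=cm$ if and only if the line $x$ is rhombic.}

\medskip
The point $x$ is not a wall, and an element of $F_x$ reverses the axis of $I$. So $W$ contains a reflection. If $W=cm$, then $I$ is the whole axis and $x$ is rhombic. Conversely, let $x$ be rhombic. The special planes through $x$ form one $F_x$-orbit, so $\Gamma_v\cap\Gamma^{(\Pi)}$ acts as $cm$ on the plane $\Pi$ of $I$. All mirrors of $cm$ are conjugate, and $x$ is a mirror that is not a wall. So the axis has no walls, and $W=cm$.

\st{Claim 2:} {\it $2^eNil_1(\Gamma)=0$.}

\medskip
We examine the summands in Theorem 3.1. Lemma 2.2 shows that $2^{a-1}$ kills each $\bar N_1(x)$. By Propositions 4.2 and 4.3, each $N_1(I)$ is killed by 4. It is killed by 2 unless $I$ contains a point $x$ with $|F_x|$ divisible by 8. This settles the case where $\Gamma$ is not exceptional.

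Let $\Gamma$ be exceptional. No plane is fixed pointwise by $D_4$, since the lines in such a plane are not rhombic. By Claim 1 and Propositions 4.2 and 4.3, every $N_1(I)$ is killed by 2. So is $\bar N_1(x)$ when 8 does not divide $|F_x|$. For the remaining $x$, the line is rhombic. If $F_x\cong D_4$, then $G_x$ preserves the unique strip through $x$, and $\bar N_1(x)=0$. If $F_x\cong S_4$, then $\iota_x$ is the map $N_1(D_4\times\Z)\to N_1(S_4\times\Z)$. This is onto by hyperelementary induction, since every hyperelementary subgroup of $S_4$ is small or conjugate into $D_4$. Again $\bar N_1(x)=0$.

\st{Claim 3:} {\it For $1\le k\le e$, the group $(\Z_{2^k})^\infty$ is a direct summand of $Nil_1(\Gamma)$.}

\medskip
A countable abelian group of finite exponent is a direct sum of cyclic groups. So it suffices to find a summand $X$ with $2^kX=0$ and $2^{k-1}X$ infinite.

Let $k=1$. If there is a special plane, take the strip of Remark 4.4. When $|F|=4$ use Lemma 4.1(2). When $F=D_6$ use Propositions 4.3 and 2.5. When $F=D_4$ use Propositions 4.3 and 1.2(3). If there is no special plane, then $a=2$ by (c), and $\bar N_1(x)=N_1(G_x)$ for all $x$. Then Proposition 2.5 applies.

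For $k\ge2$ we make an observation. Suppose that $-1\in F_x$ and that the Sylow 2-subgroups of $F_x$ have order $2^{k+1}$. The finite part of each $G_x\cap\Gamma_I$ does not contain the central element $-1$, so it has even index in $F_x$. By Lemma 2.2, $2^{k-1}$ kills the domain of $\iota_x$. By Lemma 3.2 and Proposition 2.5, we may take $X=\bar N_1(x)$.

If $k=3$, then $a=4$, and the observation applies by (c).

Let $k=2$. If some plane is fixed pointwise by $D_4$, use Remark 4.4 and Propositions 4.3 and 2.5. By (c), this covers $a=4$. Otherwise $a=3$, and there is a line $x$ that is not rhombic and has $|F_x|$ divisible by 8. It is isolated, hence rational. If $-1\in F_x$, the observation applies. If not, Table 1, Claim 1 and Proposition 4.2(2) provide the summand $X=N_1(D_4\times\Z)$.

\medskip
The group $Nil_1(\Gamma)$ is countable, so Claims 2 and 3 give
$$Nil_1(\Gamma)\cong\bigoplus_{k=1}^e(\Z_{2^k})^\infty .$$
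By Propositions 1.3 and 5.3, it remains to check that $2^e$ kills each finite group $B(l)<\tilde K_0(\Z[\Gamma^l])$. Adding these groups then does not change the isomorphism type of $Nil_1(\Gamma)$.

If 4 does not divide $|\Gamma^l|$, then $\tilde K_0(\Z[\Gamma^l])=0$ by Proposition 1.1. This covers the case $a\le1$. Lemma 2.2 covers everything else, except that $\Gamma$ may be exceptional and $\Gamma^l$ may be $D_4$ or $S_4$. For these two groups $\tilde K_0$ vanishes, by Proposition 1.1 and hyperelementary induction. \eop

\st{Proof of Corollary 1:} We have $e=0$ exactly when $a\le1$. Now apply the Main Theorem. \eop

\st{Proof of Corollary 2:} The finite subgroups of $\Gamma\times\Z$ are those of $\Gamma$. Each fixes a line $\{p\}\times\R$ and has trivial Whitehead group. The planes fixed by an element of order six are the products of the six-fold axes with $\R$, which gives the value of $r$.

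A special plane containing $\{p\}\times\R$ has the form $l\times\R$. Its stabilizer acts on it as $\Z\times\Z$ or $D_\infty\times\Z$, that is, as $p1$ or $pm$. So the lines $\{p\}\times\R$ are not rhombic, and $\Gamma\times\Z$ is not exceptional. \eop

\st{Proof of Example 1:} The finite subgroups embed in $D_4$, so they have trivial Whitehead groups, $r=0$ and $a=3$. A line fixed by a group of order eight has direction $(0,0,1,1)$. It lies in a plane $\{p\}\times\R^2$ with pointwise stabilizer $\Z_4$. The stabilizer of this plane acts on it by the integral translations and the exchange of coordinates, and these generate $cm$. So $\Gamma$ is exceptional, and $Wh(\Gamma)\cong(\Z_2)^\infty$.

The stabilizer of the line $\R(0,0,1,1)$ is $G=D_4\times\Z$. It preserves no other line, so it is maximal virtually infinite cyclic. By Proposition 2.5, the subgroup $N_1(G)$ of $Wh(G)$ contains $(\Z_4)^\infty$. \eop

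\st{Proof of Example 2:} The finite subgroups of $\Gamma$ are cyclic of order dividing six. So $Nil_1(\Gamma)=0$ by Propositions 1.2 and 1.3, and $Wh$ and $\tilde K_0$ vanish on all cell stabilizers. The coefficient system $K_{-1}$ is $\Z$ on the orbit of $\{p\}\times\R^{n-2}$, where $p$ is a six-fold centre of $p6$, and is zero elsewhere. Hence
$$Wh(\Gamma)=E^2_{2,-1}=H_2(\pi;\Z).$$
By the K\"unneth formula, this group contains the first homology $\Z\oplus\Z_2$ of the Klein bottle. \eop

\end{document}
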